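\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bG}{\partial_\infty\Gamma}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Projective Anosov subgroups of symplectic groups]{An elementary approach to projective Anosov subgroups of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Pozzetti--Tsouvalas and Dey--Greenberg--Riestenberg that a word hyperbolic group with a projective Anosov representation into $\Sp_{2m}(\R)$ is virtually free or virtually a surface group. The proof uses neither the Bonk--Kleiner theorem, nor local connectivity of the boundary, nor the convergence group theorem. We also shorten the proof of the companion result for $\Sp_{2m}(\C)$.
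\end{abstract}

\maketitle

\section{Introduction}

Anosov representations, defined by Labourie \cite{Lab} and by Guichard--Wienhard \cite{GW}, play in higher rank the role that convex cocompact representations play in rank one. A basic problem is to decide which word hyperbolic groups admit them once the target group is fixed. This note concerns $1$-Anosov (or projective Anosov) representations into $\Sp_{2m}(\K)$, where $\K=\R$ or $\C$ and $m\geq1$; see \S\ref{background} for the definition. Our main purpose is to give a simpler proof of the following result.

\begin{theorem}\label{real}
If a word hyperbolic group $\Gamma$ has a $1$-Anosov representation into $\Sp_{2m}(\R)$, then $\Gamma$ has a finite index subgroup which is free or a closed surface group.
\end{theorem}

This theorem is due to Pozzetti--Tsouvalas \cite{PT} and, independently, to Dey--Greenberg--Riestenberg \cite{DGR}. The first of these papers also treats the complex case.

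\begin{theorem}\label{complex}
If a word hyperbolic group $\Gamma$ has a $1$-Anosov representation into $\Sp_{2m}(\C)$, then no proper subset of its Gromov boundary $\bG$ is homeomorphic to the $2$-sphere.
\end{theorem}

The two proofs of Theorem \ref{real} share the same plan. If $\Gamma$ is not virtually free, a theorem of Bonk--Kleiner \cite{BK} provides a circle in $\bG$. The symplectic form then forces this circle to be the whole boundary, and the convergence group theorem of Tukia, Gabai and Casson--Jungreis \cite{Tuk,Gab,CJ} identifies $\Gamma$. The first step rests on the local connectivity of boundaries of one-ended hyperbolic groups \cite{BM,Swa} (see \cite{HR} for an account). Both the first and the last step are deep.

Our main point is that there is no need to look for a circle. As in \cite{PT}, the symplectic form gives an antisymmetric function on pairs of boundary points which vanishes only on the diagonal. In the presence of such a function, the intermediate value theorem shows that \emph{every} nondegenerate continuum is an arc with nonempty interior (Proposition \ref{arc}). It follows at once that $\bG$ is totally disconnected or a circle. If one quotes the convergence group theorem, as the earlier proofs do, this already proves Theorem \ref{real}.

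That theorem can be dispensed with as well, because only its linear case is needed, and this case has a short direct proof.

\begin{proposition}\label{circle}
Let $\Gamma$ be a word hyperbolic group with $\bG$ homeomorphic to a circle. If $\Gamma$ has a representation into $\SL_d(\C)$ with finite kernel, then $\Gamma$ is virtually a closed surface group.
\end{proposition}

Beyond textbook material, the only input that remains is that hyperbolic groups with totally disconnected boundary are virtually free. The earlier proofs depend on this too, through \cite{BK}. For Theorem \ref{complex} we claim no new idea: the argument is that of \cite{PT}, with an explicit formula in place of their lifting argument and matrix computation.

The use of antisymmetry in this subject goes back to Tsouvalas \cite{Tso}; Kassel--Nolte \cite{KN} apply it to further Lie groups. Proposition \ref{arc} is close to Eilenberg's theorem \cite{Eil} that a connected space can be ordered when the complement of the diagonal in its square is disconnected. The openness of transverse arcs and circles, once these are given, appears in \cite{Dey,DGR}. The proof of Proposition \ref{circle} is a two-dimensional version of the construction of Markovic \cite{Mar}, who extends actions from the $2$-sphere to the $3$-ball using \cite{BW} and separability of quasiconvex subgroups. In our situation a standard commutator trick supplies the separability.

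\section{Background}\label{background}

We collect the standard facts that we use and then prove the key proposition. Throughout, $\Gamma$ is a word hyperbolic group and $\omega$ is the symplectic form on $\K^{2m}$ preserved by $\Sp_{2m}(\K)$. Elementary groups are virtually free and have at most two boundary points, so we assume that $\Gamma$ is non-elementary.

\subsection{Hyperbolic groups}
The space $\bG$ is compact and metrizable, and has no isolated points. For the following facts see \cite{GH} and \cite[\S\S4, 5, 8]{KB}.

\begin{itemize}
\item[(H1)] The action of $\Gamma$ is minimal on $\bG$ and cocompact on pairs of distinct points. Every sequence of distinct elements has a subsequence $(\gamma_n)$ with \emph{poles} $a,b\in\bG$: locally uniformly, $\gamma_n\to a$ away from $b$ and $\gamma_n^{-1}\to b$ away from $a$.
\item[(H2)] The positive powers of an infinite order element $\gamma$ have as poles its two fixed points $\gamma^+,\gamma^-$. The pairs $(\gamma^+,\gamma^-)$ are dense in $\bG\times\bG$.
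\item[(H3)] For each $\varepsilon>0$, only finitely many $\Gamma$-translates of $\{\gamma^+,\gamma^-\}$ have diameter greater than $\varepsilon$. If $\Gamma$ is torsion-free, then $\gamma^+$, $\gamma^-$ and $\{\gamma^+,\gamma^-\}$ have the same stabilizer, which is infinite cyclic.
\item[(H4)] If $\bG$ is totally disconnected, then $\Gamma$ is virtually free.
\end{itemize}

The finiteness in (H3) holds because, if $h\gamma^+$ and $h\gamma^-$ are $\varepsilon$-apart, the coset $h\langle\gamma\rangle$ meets a ball in $\Gamma$ depending only on $\gamma$ and $\varepsilon$. Fact (H4) is a consequence of the theorems of Stallings and Dunwoody.

\subsection{Anosov representations}
Write $\sigma_1\geq\sigma_2\geq\cdots$ for singular values and $|\cdot|$ for a word length on $\Gamma$. Following \cite{KLP,BPS}, we call $\rho:\Gamma\to\SL_d(\K)$ \emph{$1$-Anosov} if there are $c,\mu>0$ with
$$\sigma_1(\rho(\gamma))\geq ce^{\mu|\gamma|}\,\sigma_2(\rho(\gamma))\quad\text{for all }\gamma\in\Gamma.$$
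In particular $\ker\rho$ is finite. Such a representation has continuous limit maps $\xi^1$ and $\xi^{d-1}$, from $\bG$ to the lines and the hyperplanes of $\K^d$, with two properties \cite{GW,GGKW,BPS}. First, $\xi^1(x)\not\subset\xi^{d-1}(y)$ when $x\neq y$. Second, if $\gamma$ has infinite order, then $\rho(\gamma)$ has a unique eigenvalue of largest modulus and a unique one of smallest modulus, both simple; $\xi^1(\gamma^+)$ is the eigenline of the former, and $\xi^{d-1}(\gamma^+)$ is the invariant complement of the eigenline of the latter.

Call a continuous function $F:Y\times Y\to\K$ a \emph{difference function} on a space $Y$ if $F(y,x)=-F(x,y)$, and $F(x,y)=0$ exactly when $x=y$.

\begin{observation}[cf.\ {\cite{PT}}]\label{difference}
If $\rho:\Gamma\to\Sp_{2m}(\K)$ is $1$-Anosov and $w\in\bG$, then $\bG\smallsetminus\{w\}$ has a $\K$-valued difference function.
\end{observation}

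\begin{proof}
Let $\gamma$ have infinite order and let $v$ span $\xi^1(\gamma^+)$, with eigenvalue $\lambda$. Then $\omega(\rho(\gamma)u,v)=\lambda^{-1}\omega(u,v)$ for all $u$, and $\lambda^{-1}$ is the eigenvalue of smallest modulus since $\rho(\gamma)$ is symplectic. Hence $v^\perp=\xi^{2m-1}(\gamma^+)$. By density, $\xi^1(x)^\perp=\xi^{2m-1}(x)$ for all $x$. So if $\hat x$ denotes a vector spanning $\xi^1(x)$, then $\omega(\hat x,\hat y)\neq0$ for $x\neq y$. Fix $\hat w$ and set
$$F(x,y)=\frac{\omega(\hat x,\hat y)}{\omega(\hat x,\hat w)\,\omega(\hat y,\hat w)}.$$
This does not depend on the choice of $\hat x$ and $\hat y$, and it is a difference function.
\end{proof}

A \emph{continuum} is a compact connected metrizable space with more than one point, and a \emph{cut point} is a point whose removal disconnects it. We need two classical facts of point-set topology. Every continuum properly contains a continuum \cite[Cor.~5.5]{Nad}. A continuum with at most two non-cut points is an arc (Moore's theorem, \cite[Thms.~6.6 and 6.17]{Nad}).

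\begin{proposition}\label{arc}
Let $F$ be a real difference function on a metrizable space $Y$. Then every continuum $C\subset Y$ is an arc, and this arc minus its endpoints is open in $Y$.
\end{proposition}

\begin{proof}
Let $U$ be the set of $y\in Y$ such that $F(\cdot,y)$ takes both signs on $C$. Clearly $U$ is open. If $y\in U$, then $F(\cdot,y)$ vanishes somewhere on the connected set $C$, so $y\in C$. Moreover $y$ is a cut point of $C$, since the sign of $F(\cdot,y)$ splits $C\smallsetminus\{y\}$.

For $y\in C\smallsetminus U$, the function $F(\cdot,y)$ has a single sign on $C\smallsetminus\{y\}$. By antisymmetry, any two such points have opposite signs, so there are at most two of them. Moore's theorem now shows that $C$ is an arc. Its two endpoints are not cut points, so they make up $C\smallsetminus U$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{real}]
By (H4) we may assume that $\bG$ contains a continuum, hence a continuum $C$ which misses some point $w$. Observation \ref{difference} and Proposition \ref{arc} give an open set $U\subset\bG$ homeomorphic to $\R$. By minimality its translates cover $\bG$, which is therefore a compact $1$-manifold.

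Choose $\gamma$ with $\gamma^+\in U$. The connected sets $\gamma^{-n}U$, $n\geq0$, all contain $\gamma^+$ and cover the dense set $\bG\smallsetminus\{\gamma^-\}$. So $\bG$ is connected, that is, a circle. We conclude by Proposition \ref{circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Suppose that $S^2$ embeds in $\bG\smallsetminus\{w\}$. By Observation \ref{difference} there is a complex difference function $F$ on $S^2$. The function $F(z,-z)$ has no zero and $S^2$ is simply connected, so $F(z,-z)=e^{g(z)}$ with $g$ continuous. By antisymmetry, $g(z)-g(-z)$ takes values in $\pi i+2\pi i\mathbb Z$. It is thus a nonzero constant, although it is an odd function of $z$. This is absurd.
\end{proof}

\begin{remark}
The symplectic form enters only through Observation \ref{difference}. The same proofs therefore apply to the $(p,p,2p)$-hyperconvex representations with $p$ odd considered in \cite{PT}, where a difference function is constructed for them.
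\end{remark}

It remains to prove Proposition \ref{circle}. The idea is to cut a disc along an invariant family of chords, to place a copy of the whole disc in each piece, and to repeat with finitely many families until the action becomes proper.

\begin{proof}[Proof of Proposition \ref{circle}]
We first remove the finite kernel. A finite extension of a closed surface group is virtually a surface group. Indeed, after passing to the centralizer of the kernel and to a further finite index subgroup, it is a central extension of the fundamental group of a closed orientable surface $\Sigma$ by a finite group $A$. Its class in $H^2(\Sigma;A)\cong A$ vanishes on a cover of degree $|A|$.

So we may assume that $\Gamma$ is linear. Finitely generated subgroups of $\SL_d(\C)$ are residually finite (Malcev) and virtually torsion-free (Selberg); see \cite{Nica}. We may thus assume that $\Gamma$ is torsion-free, residually finite, and preserves an orientation of $\bG$.

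Identify $\bG$ with the boundary $S$ of the closed Euclidean unit disc $D$. The group permutes the chords of $D$ by acting on their endpoints. The \emph{axis} of $\gamma\neq1$ is the chord with endpoints $\gamma^\pm$. By (H3), distinct axes have no common endpoint, so they cross or are disjoint. Call a $\Gamma$-orbit of axes a \emph{lamination} if its members are pairwise disjoint.

\medskip\noindent
\emph{Step 1. After passing to a finite index subgroup, there are laminations $L_1,\dots,L_r$ such that every chord crosses a member of one of them.}

Every chord crosses some axis by (H2), and crossing is an open condition. By cocompactness, there are finitely many axes such that every chord crosses a translate of one of them. Let $\ell$ be one of these axes, with stabilizer $\langle g\rangle$.

Any chord crossing $\ell$ can be moved by a power of $g$ so that one endpoint lies in a fixed compact subset of one component of $S\smallsetminus\ell$. The other endpoint lies in the other component, so the length of the moved chord is bounded below. By (H3), the elements $h$ such that $h\ell$ crosses $\ell$ therefore form finitely many double cosets $\langle g\rangle h_j\langle g\rangle$. No $h_j$ commutes with $g$, since $h_j\ell\neq\ell$.

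Choose a finite index normal subgroup $N$ containing none of the commutators $[g,h_j]$. Modulo $N$, no $h_j$ is a power of $g$, so $N$ misses all these double cosets. Hence the $N$-orbit of $\ell$ consists of disjoint chords, and by normality so does the $N$-orbit of every $\Gamma$-translate of $\ell$. Replace $\Gamma$ by the intersection of the subgroups $N$ obtained for our finitely many axes. Their translates fall into finitely many orbits of the new group, and these are the required laminations.

\medskip\noindent
\emph{Step 2. Refining an action on the disc along a lamination.}

An \emph{extension} is an action of $\Gamma$ on $D$ by homeomorphisms which restricts to the given action on $S$. Coning from the centre gives one. Given an extension $\alpha$ and a lamination $L$, we build a new extension $\alpha'$.

By (H3), $L$ is locally finite in the open disc. It cuts the open disc into convex regions, whose closures we call \emph{gaps}. A gap $P$ is the convex hull of $P\cap S$, and its sides are chords of $L$, one for each component of $S\smallsetminus P$. Thus $\Gamma$ permutes the gaps through its action on $S$. Each chord of $L$ is a side of two gaps, and a gap missing the centre of $D$ lies in the smaller segment cut off by one of its sides. So (H3) gives:
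\begin{equation}\label{null}
\text{for each $\varepsilon>0$, only finitely many gaps have diameter greater than $\varepsilon$.}
\end{equation}

Fix $\ell\in L$, with stabilizer $\langle g\rangle$. On the two closed arcs $I\subset S$ with the same endpoints as $\ell$, the element $g$ has the same attracting and repelling endpoints and no other fixed point. Hence there are homeomorphisms $f_I:I\to\ell$, fixing the endpoints, which conjugate both restrictions of $g$ to one homeomorphism of $\ell$. We let $g$ act on $\ell$ by this homeomorphism. For each nontrivial coset of $\langle g\rangle$, choose a representative $t$, let it map $\ell$ to $t\ell$ by any homeomorphism extending its action on the endpoints, and put $f_{tI}=t\circ f_I\circ t^{-1}$. This defines an action of $\Gamma$ on the union of the chords of $L$, with $\gamma\circ f_I=f_{\gamma I}\circ\gamma$ for all $\gamma$ and all arcs $I$ cut off by these chords.

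For a gap $P$, define $\varphi_P:S\to\partial P$ to be the identity on $P\cap S$, and $f_I$ on the closure $I$ of each component of $S\smallsetminus P$. This is a homeomorphism, since only finitely many of these arcs exceed any given length. Extend it by coning to a homeomorphism $\varphi_P:D\to P$. Let $\alpha'(\gamma)=\gamma$ on $S$, and
$$\alpha'(\gamma)=\varphi_{\gamma P}\circ\alpha(\gamma)\circ\varphi_P^{-1}\quad\text{on each gap }P.$$
On $\partial P$ this formula agrees with the actions already defined on $S$ and on the chords. So $\alpha'$ is a well defined action on $D$.

Each $\alpha'(\gamma)$ is continuous on $S$ and on each gap. If points $x_n$ lie in distinct gaps $P_n$ and $s_n\in P_n\cap S$, then $|x_n-s_n|\to0$ and $|\alpha'(\gamma)x_n-\gamma s_n|\to0$ by \eqref{null}. Hence $\alpha'(\gamma)$ is continuous on $D$, and $\alpha'$ is an extension.

\medskip\noindent
\emph{Step 3. Refining along $L_1,\dots,L_r$ makes the action proper.}

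Call a sequence $(\gamma_n)$ of distinct elements, with poles $a,b\in S$, \emph{bad} for an extension $\alpha$ if there are points $x_n\in D$ with $x_n\to x\neq b$ and $\alpha(\gamma_n)x_n\to y\neq a$. We claim that a bad sequence for $\alpha'$ has a subsequence which is bad for $\alpha$ and satisfies $\gamma_nP=Q$ for two fixed gaps $P,Q$ of $L$.

Let $x_n\to x\neq b$ and $y_n=\alpha'(\gamma_n)x_n\to y\neq a$. For large $n$ we have $x_n\notin S$, so $x_n$ lies in a gap $P_n$ and $y_n$ lies in $Q_n=\gamma_nP_n$. Suppose that infinitely many of the $P_n$ are distinct. By \eqref{null} they shrink to $x\neq b$ along a subsequence. Then $\gamma_n(P_n\cap S)$ shrinks to $a$, and so does its convex hull $Q_n$, contradicting $y\neq a$. The same argument for $\gamma_n^{-1}$ shows that there are only finitely many $Q_n$. We may thus assume that $P_n=P$ and $Q_n=Q$ for all $n$.

Applying $\gamma_n$ to a point of $P\cap S$ other than $b$ shows that $a\in Q$, and similarly $b\in P$. So $\varphi_P(b)=b$ and $\varphi_Q(a)=a$. Therefore
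$$\varphi_P^{-1}(x_n)\to\varphi_P^{-1}(x)\neq b,\qquad
\alpha(\gamma_n)\varphi_P^{-1}(x_n)=\varphi_Q^{-1}(y_n)\to\varphi_Q^{-1}(y)\neq a,$$
which proves the claim.

Now start with any extension, refine it successively along $L_1,\dots,L_r$, and call the result $\beta$. Suppose that $\beta$ has a bad sequence. Applying the claim $r$ times, we find two distinct terms $\gamma_n,\gamma_k$ such that $\gamma=\gamma_n^{-1}\gamma_k$ preserves a gap of each $L_i$. Each of these gaps contains $\gamma^+$ and $\gamma^-$ by (H2). Hence the axis of $\gamma$ crosses no member of any $L_i$, contradicting Step 1.

So $\beta$ has no bad sequence. Since all poles lie on $S$, it follows from (H1) that $\beta$ is properly discontinuous on the open disc. It is free there because $\Gamma$ is torsion-free. Thus $\Gamma$ is the fundamental group of a surface without boundary. This surface is closed, for otherwise $\Gamma$ would be free and $\bG$ would be totally disconnected.
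\end{proof}

\end{document}
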